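\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\D{{\mathbb D}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Grothendieck's theorem for Bessel sequences: a short proof]{A short proof of Grothendieck's theorem for Bessel sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liehr, Taylor and Yu proved that every Bessel sequence with Bessel bound $1$ has the same Gram matrix as a sequence in the unit ball of $L^\infty([0,1])$. We give a short, self-contained proof of this theorem, which does not use the Ball--Prodromou theorem. The main step is to maximize $\langle Az,z\rangle-s\|z\|^2$ over the cube and to integrate in $s$. One application of the Hahn--Banach theorem then produces the whole infinite sequence. The argument gives the sharp constant and is the same for real and complex scalars.
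\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{}
By Grothendieck's theorem \cite{Gro}, the inner products of vectors in the unit ball of a Hilbert space can be written as $K\int f_j\overline{g_k}\,d\mathbb P$, where $K$ is universal and the random variables $f_j$ and $g_k$ are bounded by $1$; see \cite[Theorem 3.4]{Pis}. In general two families are needed. If one insists on $f_j=g_j$, then the best constant for $N$ vectors has order $\log N$, as shown by Kashin and Szarek \cite{KS}. Alon, Makarychev, Makarychev and Naor \cite{AMMN} proved that the order is unchanged when the diagonal entries are disregarded.

\subsection{}
Olevskii's problem (see \cite[p.~58]{Ole} and \cite[Remark 3.7]{Pis}) asks whether one family suffices, with a universal constant, for vectors that satisfy
\begin{equation}\label{eq:bessel}
\Big\|\sum_{j=1}^N c_jx_j\Big\|^2\le\sum_{j=1}^N|c_j|^2
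\end{equation}
for all $N$ and all scalars $c_j$. Such vectors are said to form a \emph{Bessel sequence with Bessel bound $1$}. Kashin \cite{Kas} obtained the off-diagonal entries of finite real systems with $K=2$. The problem was solved by Liehr, Taylor and Yu \cite[Theorem 1.1]{LTY}, and the purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[Liehr--Taylor--Yu]\label{thm:main}
Let $\{x_j\}_{j\in\N}$ be a Bessel sequence with Bessel bound $1$ in a Hilbert space over $\K\in\{\R,\C\}$. There are Borel functions $f_j:[0,1]\to\K$, bounded by $1$ at every point, such that
\begin{equation}\label{eq:main}
\langle x_j,x_k\rangle=K\int_0^1f_j(t)\overline{f_k(t)}\,dt,\qquad j,k\in\N,
\end{equation}
with $K=1$. No smaller constant works for all such sequences.
\end{theorem}

\subsection{}
Olevskii's question arose from the problem of extending a system of functions to an orthonormal one. For completeness we include the deduction of the corresponding result \cite[Theorem 1.2]{LTY}. Lebesgue measure is denoted by $\lambda$.

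\begin{theorem}[Liehr--Taylor--Yu]\label{thm:ext}
Let $[0,1]$ be the disjoint union of measurable sets $E$ and $B$, where $\lambda(B)>0$. Every Bessel sequence $\{u_j\}_{j\in\N}$ in $L^2(E)$ with Bessel bound $1$ is the restriction to $E$ of an orthonormal system $\{\phi_j\}_{j\in\N}$ in $L^2([0,1])$ with $|\phi_j|\le\lambda(B)^{-1/2}$ on $B$. For no such set $B$ can this bound be lowered.
\end{theorem}

\subsection{}
The only earlier proof of Theorem \ref{thm:main} known to us is the original one. It rests on a theorem of Ball and Prodromou \cite[Theorem 1.4]{BP}: if $\sum_ju_j\otimes u_j$ is the identity on a Euclidean space and $Q$ is positive semidefinite, then some $w$ satisfies $\langle Qw,w\rangle\ge\tr Q$ and $|\langle w,u_j\rangle|\le1$ for all $j$. In \cite{LTY} this is applied to a tight frame in a spectral subspace, and a comparison of support functions settles the finite real case. The complex case follows by doubling the dimension, and the infinite case by a finite intersection argument in a weak-$*$ compact set of measures.

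More recently, Ryutin \cite{Ryu} used Gaussian estimates to realize a real Gram matrix $0\le G\le I$ of rank $r$ on $r$ atoms of equal mass. His functions are bounded by an absolute constant, but the method does not give the sharp bound.

\subsection{}
Our proof has two steps. The first (Proposition \ref{prop:cube}) shows that the maximum of $\langle Az,z\rangle$ over the cube is at least the sum of the positive eigenvalues of $A$. Let $m(s)$ be the maximum of $\langle Az,z\rangle-s\|z\|^2$, and let $n(s)$ be the number of eigenvalues larger than $s$. A maximizer has at least $n(s)$ coordinates of modulus one, so $m$ decreases at rate at least $n(s)$. Hence
\[
m(0)\ge\int_0^\infty n(s)\,ds,
\]
which is the desired inequality. The second step applies the Hahn--Banach theorem to all the vectors $x_j$ at once. The proof involves no frames, no sections of the cube and no induction on the dimension. It needs neither a reduction to real scalars nor a passage from finite to infinite systems.

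Several ingredients are borrowed. The inequality of Proposition \ref{prop:cube} for real matrices, and its use through duality, come from the proof of \cite[Proposition 2.3]{LTY}. As we recall it (we have not rechecked the original), the argument of \cite{BP} is an induction that subtracts the least eigenvalue of $Q$ and uses that the vertices of a $d$-dimensional central section of the cube have norm at least $\sqrt d$. The ideas of shifting the spectrum and of counting saturated coordinates should therefore be credited to Ball and Prodromou. The same count underlies Karasev's proof of Vaaler's theorem by Rogers's method \cite{Kar}. Our second step is the classical extension method of M.~Riesz for moment problems. What we add is that the count applies directly to indefinite forms on the whole cube, where it can be integrated in $s$, and that nothing more is then needed for the infinite complex statement.

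\subsection*{Usage of Large Language Models}
This note was written by a language model. Unlike the main result of \cite{LTY}, the present proof has not been formalized.

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:ext}}

Write $\D=\{z\in\K:|z|\le1\}$ and let $\Delta\subset[0,1]$ be the Cantor set. Inner products are linear in the first variable, and $\K^N$ carries the Euclidean norm. Besides the spectral theorem, we use three textbook facts.
\begin{itemize}
\item[(a)] A linear functional on a subspace of a real vector space that is dominated by a sublinear functional $p$ has a linear extension to the whole space that is dominated by $p$ (Hahn--Banach, \cite[Theorem 3.2]{RudFA}).
\item[(b)] A positive linear functional $L$ on $C(\Delta,\R)$ with $L(1)=1$ is integration against a Borel probability measure (Riesz, \cite[Theorem 2.14]{RudRCA}).
\item[(c)] Every nonempty compact metrizable space, in particular $\D^\N$, is a continuous image of $\Delta$ \cite[Theorem 4.18]{Kec}.
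\end{itemize}

\begin{proposition}\label{prop:cube}
If $A$ is a self-adjoint $N\times N$ matrix over $\K$ with eigenvalues $\alpha_1,\dots,\alpha_N$, then
\[
\max_{z\in\D^N}\langle Az,z\rangle\ \ge\ \sum_{\alpha_r>0}\alpha_r.
\]
\end{proposition}

\begin{proof}
For $s\ge0$ put
\[
q_s(z)=\langle Az,z\rangle-s\|z\|^2,\qquad m(s)=\max_{\D^N}q_s\ge0,\qquad n(s)=\#\{r:\alpha_r>s\}.
\]
Let $z\in\D^N$ maximize $q_s$. Then at least $n(s)$ coordinates of $z$ have modulus one. Otherwise the $n(s)$-dimensional span of the eigenvectors with $\alpha_r>s$ would contain a vector $h\ne0$ with $h_j=0$ whenever $|z_j|=1$. Taking $h$ small, we would have $z\pm h\in\D^N$ and
\[
q_s(z+h)+q_s(z-h)=2q_s(z)+2q_s(h)>2m(s),
\]
which is impossible. Thus $\|z\|^2\ge n(s)$, and for $0<\varepsilon\le s$ we get
\[
m(s-\varepsilon)\ge q_{s-\varepsilon}(z)=m(s)+\varepsilon\|z\|^2\ge m(s)+\varepsilon\,n(s).
\]
Add these inequalities for $s=\varepsilon,2\varepsilon,\dots$ and use $m\ge0$. Letting $\varepsilon\to0$ gives
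\[
m(0)\ \ge\ \varepsilon\sum_{i\ge1}n(i\varepsilon)\ \longrightarrow\ \int_0^\infty n(s)\,ds=\sum_{\alpha_r>0}\alpha_r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (c), fix a continuous surjection $(\gamma_j)_{j\in\N}:\Delta\to\D^\N$. For a self-adjoint matrix $A=(a_{jk})$ of any finite order $N$, padded with zeros when convenient, set
\[
\varphi_A=\sum_{j,k}a_{jk}\gamma_j\overline{\gamma_k}\in C(\Delta,\R).
\]
We have $\varphi_A=\langle Az,z\rangle$ for $z=(\overline{\gamma_1},\dots,\overline{\gamma_N})$, and this vector runs through all of $\D^N$. Write $a_{jk}=\sum_r\alpha_rv_{rj}\overline{v_{rk}}$ with orthonormal eigenvectors $v_r$. Then \eqref{eq:bessel} and Proposition \ref{prop:cube} give
\begin{equation}\label{eq:dom}
\sum_{j,k}a_{jk}\langle x_j,x_k\rangle=\sum_r\alpha_r\Big\|\sum_jv_{rj}x_j\Big\|^2\le\sum_{\alpha_r>0}\alpha_r\le\max_\Delta\varphi_A.
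\end{equation}

Define $L(\varphi_A)$ to be the left side of \eqref{eq:dom}. This is a well-defined linear functional on the real vector space of all $\varphi_A$, because \eqref{eq:dom} for $\pm A$ shows that the left side vanishes when $\varphi_A=0$. By (a) with $p(\varphi)=\max\varphi$, it extends to $C(\Delta,\R)$ so that $\min\varphi\le L(\varphi)\le\max\varphi$. By (b), $L$ is integration against a probability measure $\mu$. The numbers
\[
b_{jk}=\int_\Delta\gamma_j\overline{\gamma_k}\,d\mu-\langle x_j,x_k\rangle
\]
therefore satisfy $\sum_{j,k}a_{jk}b_{jk}=0$ for every $A$. The self-adjoint choice $A=(\overline{b_{jk}})_{j,k\le N}$, with $N$ arbitrary, shows that all $b_{jk}$ vanish.

Finally, let $F(u)=\mu(\Delta\cap[0,u])$ and let
\[
\tau(t)=\min\{u\in\Delta:F(u)\ge t\},\qquad 0\le t\le1,
\]
be the quantile function of $\mu$. It is nondecreasing, and for $u\in\Delta$ we have $\tau(t)\le u$ exactly when $t\le F(u)$. So $\tau$ carries $\lambda$ to $\mu$, and the functions $f_j=\gamma_j\circ\tau:[0,1]\to\D$ satisfy \eqref{eq:main} with $K=1$. If $x_1$ is a unit vector, then \eqref{eq:main} with $j=k=1$ forces $K\ge1$.
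\end{proof}

The remaining deduction follows \cite{LTY}.

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Let $T:\ell^2(\N)\to L^2(E)$ be the contraction that sends the standard basis vector $e_j$ to $u_j$. The vectors $x_j=(I-T^*T)^{1/2}e_j$ satisfy \eqref{eq:bessel}, and
\[
\langle x_j,x_k\rangle=\delta_{jk}-\langle u_j,u_k\rangle.
\]
Let $f_j$ be the functions given by Theorem \ref{thm:main}. Normalized Lebesgue measure on $B$ has the continuous distribution function $\sigma(t)=\lambda(B\cap[0,t])/\lambda(B)$, so $\sigma$ carries this measure to Lebesgue measure on $[0,1]$. Put $\phi_j=u_j$ on $E$ and $\phi_j=\lambda(B)^{-1/2}f_j\circ\sigma$ on $B$. Then $|\phi_j|\le\lambda(B)^{-1/2}$ on $B$, and
\[
\langle\phi_j,\phi_k\rangle=\langle u_j,u_k\rangle+\langle x_j,x_k\rangle=\delta_{jk}.
\]
If $u_1=0$, any orthonormal extension has $\int_B|\phi_1|^2=1$, so the bound is optimal.
\end{proof}

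\end{document}
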